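\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}\newcommand{\p}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}\newcommand{\cP}{\mathcal P}
\newcommand{\fA}{\mathfrak A}\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\bB}{\mathbf B}\newcommand{\bC}{\mathbf C}
\newcommand{\bL}{\mathbf L}\newcommand{\bS}{\mathbf S}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\dgr}{d_{\mathrm{gr}}}

\begin{document}
\title{Pure gravity exponents force the Brownian plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

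\begin{abstract}
Weight random planar maps by an arbitrary finite spin system with positive
definite interaction. We show that if the model has the counting, volume and
distance exponents of uniform maps, then each of its infinite-volume limits,
equipped with the Eden metric, rescales to the Brownian plane. No exact
solution and no small parameter is assumed. Reflection positivity along the
cut locus turns the exponents into a compactness property of a transfer
operator, and compactness leaves only finitely many pure phases. In each phase
the cut locus, labelled by distances, converges to the Brownian snake.
\end{abstract}
\maketitle

\section{Introduction}

Le Gall \cite{LG} and Miermont \cite{Mi} identified the Brownian map as the
scaling limit of uniform quadrangulations. Its universality class has since
grown in two ways. One is to find a new bijection with trees, as in
\cite{ABA}. The other is to tie a new model to a solved one: Addario-Berry and
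Wen \cite{ABW} did this through cores, Curien and Le Gall \cite{CLG2} through
local changes of the metric, and further transfers appear in \cite{AFL,F,St}.

The prediction behind this work is much broader. A model of random surfaces
with local weights should be Brownian whenever it has the critical exponents
of uniform maps, known in physics as those of \emph{pure gravity}. This should
cover maps weighted by a spin system away from its critical points; see
\cite{AM} for the conjecture in the Ising case. Results on such models, for
example \cite{AMS,BBM,O,Sh}, rest on exact solutions or bijections, which a
general spin system is not expected to have. This paper proves an
infinite-volume form of the prediction.

Fix a finite set $S$, weights $\mu:S\to(0,\infty)$, and a symmetric positive
definite matrix $H:S\times S\to(0,\infty)$. Examples are the ferromagnetic
Ising and Potts models at any temperature and in any field, and products of
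these. Give a rooted planar map the weight
\[
\sum_{\sigma:V\to S}\ \prod_{v\in V}\mu(\sigma_v)\prod_{uv\in E}H(\sigma_u,\sigma_v).
\]
Let $Z_n$ be the total weight of maps with $n$ edges, and let $M_n$ be such a
map chosen with probability proportional to its weight. Write $x$ for its root
vertex, $y$ for the vertex of a uniform corner, and $V_r$ for the number of
corners within graph distance $r$ of $x$. The notation $\lesssim$ hides
constants that may depend on the model and on a moment order $p$. We say that
the model has \emph{pure gravity exponents} if, for some $\varrho>0$ and all
$n,r,p\ge1$,
\begin{equation}\tag{PG}\label{PG}
Z_n\asymp \varrho^{-n}n^{-5/2},\qquad \E[V_r^p]\lesssim r^{4p},\qquad
\E[\dgr(x,y)^p]\lesssim n^{p/4}.
\end{equation}
These are bounds up to constants; nothing is assumed to converge.

The \emph{Eden metric} $d$ is the shortest-path metric obtained from
independent exponential edge lengths of mean one. For a rooted map $M$, write
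$r^{-1}M$ for its vertex set with metric $d/r$, pointed at the root vertex.
Let $\cP$ be the Brownian plane \cite{CLG}.

\begin{theorem}\label{thm1}
Assume \eqref{PG}. For every bounded function $g$ that is continuous for the
local Gromov--Hausdorff topology,
\[
\lim_{r\to\infty}\limsup_{n\to\infty}\big|\E g(r^{-1}M_n)-\E g(\cP)\big|=0 .
\]
\end{theorem}

The volume bound in \eqref{PG} makes $(M_n)$ tight for the local topology. We
call any subsequential limit an \emph{infinite-volume limit}.

\begin{theorem}\label{thm2}
Assume \eqref{PG}. There is a finite set $\Lambda\subset(0,\infty)$ with the
following property. Let $M_\infty$ be an infinite-volume limit, and give each
of its corners mass $r^{-4}$. Then as $r\to\infty$,
\[
r^{-1}M_\infty\to(\cP,D,\lambda\,\mathrm{vol})
\]
in distribution for the local Gromov--Hausdorff--Prokhorov topology, where
$\lambda$ is a random element of $\Lambda$ independent of $\cP$.
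\end{theorem}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item The random factor $\lambda$ allows for coexisting phases. It affects
only the measure, because $\cP$ is scale invariant.
\item The theorems fall short of the full prediction in three respects. They
concern the Brownian plane, and we do not prove that $n^{-1/4}M_n$ converges
to the Brownian map. They concern the Eden metric rather than graph distance.
And they assume \eqref{PG}, which we do not verify for any particular
interaction. Some assumption is needed, since critical spin systems are
expected to have other limits.
\end{enumerate}

\subsection{The tour of the geodesic tree}\label{sec:tour}

The Eden geodesics from $x$ form a spanning tree of $M_n$. The remaining edges
are dual to a spanning tree of the faces, the \emph{cut locus}. Walk around
the geodesic tree from the root corner, visiting the corners
$c_0,c_1,\dots,c_{2n}=c_0$. Each step either follows a tree edge or crosses
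half of a non-tree edge. A non-tree edge is \emph{opened} at its first
crossing and \emph{closed} at its second. Let $C(k)$ be the number of open
edges at time $k$, and let the \emph{label} $L(k)$ be the distance from $x$ to
$c_k$.

Centre the tour at a uniform time $I$, and subtract the values of $C$ and $L$
at that time. The root corner and $c_I$ see the same map in law. So along a
subsequence defining $M_\infty$ we may assume that the centred tour converges
jointly with the map seen from $c_I$, its edge lengths, and $I/2n$. The limit
$(C(k),L(k))_{k\in\Z}$ has stationary increments. Theorems~\ref{thm1}
and~\ref{thm2} rest on the following invariance principle.

\begin{theorem}\label{thm3}
Assume \eqref{PG}. As $r\to\infty$, the process
$\big(r^{-2}C(r^4t),\,r^{-1}L(r^4t)\big)_{t\in\R}$ converges in distribution,
locally uniformly, to a mixture of two-sided Brownian snakes. Their parameters
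are positive and lie in a finite set that depends only on the model.
\end{theorem}

\subsection{Proof sketch}

A subtree of the cut locus is a region bounded by two geodesics, a
\emph{slice} in the sense of Bouttier and Guitter \cite{BG}. Slices interact
through the spins on their boundaries, so their generating function is an
operator on boundary data. We use exponential lengths, as in \cite{AB}, because
they make the weight of a non-tree edge a positive definite kernel. This is a
form of reflection positivity \cite{FILS}.

Cut a slice along the cut locus, from its base to its lowest point. Each half,
glued to its mirror image, is a map with two marked corners. Thus \eqref{PG}
bounds the Hilbert--Schmidt norm of a half (Section~\ref{sec:slices}). With
the pure gravity exponents this bound has the same order as the operator norm,
so large slices act as a compact operator. In Section~\ref{sec:phases} we
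deduce that there are finitely many phases, and that in each the transfer
operator along the cut locus has a unique fixed point of finite trace.

In Section~\ref{sec:avg} we show that long branches of the cut locus project
onto this fixed point. Operator products then become products of numbers,
which we recognize in Section~\ref{sec:proofs} as marginals of the Brownian
snake. The re-rooting argument of \cite{LG} is not available for the last
step, because distances are measured from infinity. We replace it by a
property of curves in $\cP$, proved in the appendix.

\section{Preliminaries}

From now on we assume \eqref{PG}, and scale $H$ so that $\varrho=1$.

\subsection{The Brownian plane}

In the two-sided Brownian snake $(\bC,\bL)$ with parameters
$(\varkappa,\varsigma)$, the process $\bC$ is a two-sided Brownian motion with
variance $\varkappa$ per unit time. Put
$d_\bC(s,t)=\bC_s+\bC_t-2\min_{[s,t]}\bC$. Given $\bC$, the process $\bL$ is
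centred Gaussian, $\bL_0=0$, and $\bL_s-\bL_t$ has variance
$\varsigma\,d_\bC(s,t)$. Let $D$ be the largest pseudometric on $\R$ that
vanishes where $d_\bC$ does and satisfies
\[
D(s,t)\le D^\circ(s,t):=\bL_s+\bL_t-2\min_{[s,t]}\bL .
\]
For $\varsigma>0$ the quotient space is $\cP$, and Lebesgue measure projects
to a constant multiple of $\mathrm{vol}$. (Pitman's transform turns this into
the coding of \cite{CLG}.) The function $\bL$ is $1$-Lipschitz on $\cP$, and
from every point there is a ray along which it decreases at unit speed.

\begin{prop}\label{rigid}
Almost surely, the following holds for every curve $\gamma:[0,T]\to\cP$. If
$\gamma$ is $\alpha$-H\"older for all $\alpha<1$ and $\bL\circ\gamma$ is
$1$-Lipschitz, then $D(\gamma(0),\gamma(T))\le T$.
\end{prop}

This is proved in Appendix~\ref{app}.

\subsection{Eden balls}

\begin{lem}\label{eden}
The last two bounds of \eqref{PG} also hold for the Eden metric.
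\end{lem}

\begin{proof}
For the distance, add up the lengths along a graph geodesic. For the volume,
consider self-avoiding paths of $k$ edges that begin with the root edge.
Slitting the map along the path and duplicating the spins is an injection into
spin-decorated maps with $n+k$ edges. It changes weights by a factor
$e^{O(k)}$, so the expected number of such paths is $e^{O(k)}$. Each has
length at most $r$ with probability at most $r^k/k!$. The degree of $x$ has
bounded moments, so re-rooting and Cauchy--Schwarz show that the Eden ball of
radius $r$ reaches graph distance $k$ with probability at most
$O(r/k)^{k/2}$. Now sum over $k$, using Cauchy--Schwarz and \eqref{PG}.
\end{proof}

We use standard facts on von Neumann algebras, for which see \cite{Ta}. If
$\Psi(X)=\sum_wA_wX{A'_w}^*$, then
\begin{equation}\label{KS}
\Psi(X)^*\Psi(X)\le\Big\|\sum_wA_wA_w^*\Big\|\sum_wA'_wX^*X{A'_w}^* ,
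\end{equation}
and $\|\Psi\|=\|\Psi(1)\|$ when $A'=A$.

\section{Transfer operators}

A \emph{letter} is a pair $(t,\sigma)\in\R\times S$, consisting of a label and
a spin. A \emph{rooted word} is a sequence of letters
$(t_i,\sigma_i)_{0\le i\le k}$ with $0=t_0<\dots<t_k$; it records a geodesic
from $x$. Let $\cF$ be the $L^2$ space of rooted words for the measure
\[
\mu(\sigma_0)\prod_{i=1}^kH(\sigma_{i-1},\sigma_i)\mu(\sigma_i)
e^{-(t_i-t_{i-1})}\,dt_i .
\]
For $b\in\R$ define $\cF_b$ in the same way, with $t_0=b$ and $k\ge1$. It
describes the part of a geodesic above level $b$, and $\sigma_0$ is the last
spin below that level. Everything in this section and the next applies to
$\cF$ and to each $\cF_b$, with uniform constants.

Functions of the last letter act by multiplication. We write $t$ for the last
label and $e_j$ for the indicator of $\{j\le t<j+1\}$, and call $e_iYe_j$ a
\emph{block} of $Y$. Let $Bf(u)=f(u^-)$, where $u^-$ is $u$ without its last
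letter (and $Bf(u)=0$ if $u^-$ is not an allowed word). Then
$\|e_iBe_j\|\lesssim e^{-|i-j|/2}$.

The kernel $K((t,\sigma),(t',\sigma'))=H(\sigma,\sigma')e^{-|t-t'|}$ is
positive definite. Write $K=\sum_i\kappa_i\otimes\kappa_i$, where the
$\kappa_i$ form a real orthonormal basis of its reproducing space
$H^1(\R)\otimes\R^S$. The series converges locally uniformly, and the
$\kappa_i$ span a dense subspace of $C_0(\R\times S)$. The completely positive
map
\[
\eta(Y)=\sum_i\kappa_iY\kappa_i
\]
multiplies kernels by $K$. Since $K$ factorizes in the labels on off-diagonal
blocks,
\begin{equation}\label{etablock}
\|e_i\eta(Y)e_j\|\lesssim e^{-|i-j|}\|e_iYe_j\| .
\end{equation}

Tensor the word space with the $\ell^2$ space of finite stacks of indices $i$.
Let $\ell_i$ push $i$ onto the stack, and set
\[
T=B+B^*+\sum_i\kappa_i\otimes(\ell_i+\ell_i^*).
\]
This operator is bounded and self-adjoint. Expanding $T^k$ gives a sum over
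tours of $k$ steps, in which a tree edge appends or removes a letter, and a
non-tree edge that is opened and closed receives the weight $K$.

Let $\Omega$ be the indicator of one-letter rooted words, with empty stack,
and put $v_a=T^a\Omega$. By Mullin's bijection \cite{Mu}, tours from $\Omega$
to $\Omega$ are rooted maps with a spanning tree. The tree is the geodesic
tree exactly when each non-tree edge is longer than the difference $|t-t'|$ of
the labels at its ends, which has probability $e^{-|t-t'|}$. Hence
\begin{equation}\label{Zn}
Z_n=\la\Omega,T^{2n}\Omega\ra=\|v_n\|^2,
\end{equation}
and the terms of this expansion give the law of the tour of $M_n$.

A \emph{slice} is a tour between two arbitrary words that starts and ends with
an empty stack. Let $G^{[k]}$ be the compression of $T^k$ to the empty stack,
which is the sum over slices of $k$ steps. For $0\le\eps\le1$ put
\[
z=\frac1{1+\eps},\qquad G_\eps=\sum_kz^{k+1}G^{[k]},\qquad G=G_0 .
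\]
We prove below that these operators are bounded. Decomposing at returns to the
empty stack gives the matrix Dyson equation (compare \cite{HRS})
\begin{equation}\label{MDE}
G_\eps^{-1}=1+\eps-B-B^*-\eta(G_\eps).
\end{equation}
Slices have nonnegative weights, so decreasing the weight of each slice can
only decrease the norm of a sum over slices. We use this freely. Inequalities
between operators always refer to the positive semidefinite order.

\section{Sizes and depths of slices}\label{sec:slices}

The \emph{apex} of a slice is the lowest vertex it visits. Cut the slice at
its first visit to the apex, and read both pieces starting from there. Each is
a \emph{half-tour}: it never goes below its starting vertex, and it leaves
some edges open. The slice is recovered by joining the open edges of the two
halves in order. In the same way, the tour of $M_n$ with a marked time
$a\in\{0,\dots,2n\}$ is a pair of half-tours from $x$ that end with the same
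word.

Let $F\ge0$ be a function of half-tours, invariant under shifting all labels.
On a marked map write $F\otimes F$ for the product of its values on the two
halves, and $L$ for $L(a)$. Let $\nu$ be the number of corners within Eden
distance $1$ of $x$. Define
\[
\la\!\la f\ra\!\ra=\sum_{n\ge0}(2n+1)Z_n\,\E_n[\nu^2f],
\]
where $a$ is uniform under $\E_n$. Lemma~\ref{eden} and Cauchy--Schwarz give
\begin{equation}\label{tail}
\la\!\la \mathbf 1_{L\ge s}\ra\!\ra\lesssim(1+s)^{-2}.
\end{equation}

For a word $w$ and a suffix $u$, let $\beta_w(u)$ be the $F$-weighted sum of
half-tours from $w$ to $wu$. It is a vector in the stack space. Define an
operator from words and stacks to words by
\[
\bB[F]\xi(u')=\sum_{wu=u'}\la\beta_w(u),\xi(w)\ra .
\]
The sum over slices with weight $F(\text{left half})F'(\text{right half})$
equals $\bB[F]\bB[F']^*$, once $F$ includes the condition that the apex is not
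revisited. On the other hand, \emph{$\|\beta_w(u)\|^2$ is the
$(F\otimes F)$-weight of marked maps whose geodesic from $x$ to the mark is
$u$}, given the spin at $x$. This is the reflection identity behind the proof.

\begin{lem}\label{half}
We have $\|e_i\bB[F]\|^2\lesssim\la\!\la F\otimes F\ra\!\ra$. Moreover, let
$\bS[F]$ be the sum over slices with weight
$F(\textup{left})+F(\textup{right})$. For $0<\eps\le1$, with
$\bar n=n+1$,
\begin{equation}\label{main}
\|e_i\bS[F]e_j\|^2\lesssim(1+|i-j|)^4\sum_{n\ge0}
\frac{(\eps\bar n)^{1/8}+(\eps\bar n)^{-1/8}}{\bar n^2}\,
\E_n\big[(F\otimes F)^8\big]^{1/8}.
\end{equation}
\end{lem}

\begin{proof}
Take $i=0$. Put $g_l=\la\!\la (F\otimes F)\mathbf 1_{|L+l|\le1}\ra\!\ra$. If
the last label of $w$ lies in $[l,l+1)$, let $\nu(w,u)$ be one plus the number
of labels of $u$ in that interval, and let $\psi(w,u)=g_l/\nu(w,u)^2$. For
$\xi=e_0\xi$, Cauchy--Schwarz gives
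\[
\|\bB[F]^*\xi\|^2\le\int dw\Big(\int\frac{\|\beta_w(u)\|^2}{\psi(w,u)}\,du\Big)
\Big(\int\psi(w,u)|\xi(wu)|^2du\Big),
\]
where $u$ ranges over suffixes for which $wu$ ends in $[0,1)$. The first
bracket is bounded, by the reflection identity. The sum of $\psi$ over all
splittings of a given word is
$\lesssim\sum_lg_l\lesssim\la\!\la F\otimes F\ra\!\ra$. This proves the first
claim.

For the second, let
\[
\varphi(s)^2=(1+s)^2\min\big\{\eps^{1/8}(1+s)^{1/2},\ \eps^{-1/8}(1+s)^{-1/2}\big\}.
\]
If the apex has label $t$, divide the weight of the half carrying $F$ by
$\varphi(|t|)$, and multiply the weight of the other half by $\varphi(|t|)$.
The first claim bounds the left side of \eqref{main} by a constant times
\[
(1+|j|)^4\,\la\!\la\varphi(L)^2\ra\!\ra\,
\la\!\la (F\otimes F)\varphi(L)^{-2}\ra\!\ra .
\]
Summing \eqref{tail} over dyadic $s$ gives
$\la\!\la\varphi(L)^2\ra\!\ra\lesssim1$. Since
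$\p_n(L\le s)\lesssim(1+s)^4/\bar n$, the $L^{4/3}$ norm of $\varphi(L)^{-2}$
is $\lesssim\bar n^{-1/2}((\eps\bar n)^{1/8}+(\eps\bar n)^{-1/8})$. Finish
with H\"older's inequality, with exponents $8,8,4/3$.
\end{proof}

Note that the sum in \eqref{main} is $O(\eps)$ whenever its last factor is
$O(\min(1,\eps\bar n)^2)$.

\begin{prop}\label{bounds}
We have $\frac13\le G_\eps\le G\lesssim1$, and the blocks of $G$ decay
exponentially in $|i-j|$. Slices with apex below $i-R$ contribute $o(1)$ to
$\|e_iGe_j\|$ as $R\to\infty$. Finally,
\[
\|G-G_\eps\|\lesssim\sqrt\eps,\qquad\|G^{[k]}\|\lesssim(k+1)^{-3/2}.
\]
\end{prop}

\begin{proof}
The first part of Lemma~\ref{half} and \eqref{tail} show that the blocks of
$G$ are bounded, and give the claim about deep apices. In particular, the
spectral measure of $T$ at any vector with empty stack lies in $[-1,1]$. So
for $\eps>0$ the operator $G_\eps$ is bounded, decreases in $\eps$, is at
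least $1/3$, and satisfies \eqref{MDE}.

If $\xi$ is supported on $R$ consecutive blocks, then
$\la\xi,G_\eps\xi\ra\lesssim R\|\xi\|^2$, and so
$\la\xi,G_\eps^{-1}\xi\ra\gtrsim\|\xi\|^2/R$. The blocks of $G_\eps^{-1}$ decay
exponentially, by \eqref{etablock} and \eqref{MDE}. For a smooth partition of
unity $\sum_l\chi_l(t)^2=1$ at scale $R$, it follows that
\[
G_\eps^{-1}=\sum_l\chi_lG_\eps^{-1}\chi_l+O(R^{-2}).
\]
Taking $R$ large gives $G_\eps\lesssim1$ uniformly in $\eps$. The operator
$e^{st}G^{-1}e^{-st}$ is analytic in $s$ near $0$, and hence so is its inverse.
This gives the exponential decay.

Apply \eqref{main} to $F=\min(1,\eps\cdot\#\text{corners})$. With
\eqref{etablock} this gives $\|\eta(G-G_\eps)\|\lesssim\sqrt\eps$, and then
\eqref{MDE} gives $\|G-G_\eps\|\lesssim\sqrt\eps$. Therefore
$\|\sum_{l\ge k}G^{[2l]}\|\lesssim k^{-1/2}$. Even moments of a measure on
$[-1,1]$ decrease and dominate the odd moments that follow them, which gives
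the last bound.
\end{proof}

A branch of the cut locus is described as follows. Write
$Y^\vartheta=e^{-i\vartheta t}Ye^{i\vartheta t}$. For $\eps_1,\eps_2,\zeta\in(0,1]$
and $\vartheta\in\R$, set
\begin{equation}\label{Rdef}
J(Y)=G_{\eps_1}^\vartheta YG_{\eps_2},\qquad
\cR=\sum_{h\ge0}(\zeta J\eta)^hJ=(J^{-1}-\zeta\eta)^{-1}.
\end{equation}
Thus $\cR(X)$ places $X$ in a face at height $h$ of a slice, with separate
weights for the corners to its left and to its right. Write $\cR_\eps$ for the
case $\eps_1=\eps_2=\eps$, $\zeta=1$, $\vartheta=0$.

\begin{prop}\label{resbound}
Let $\eps_1,\eps_2\asymp\eps$. Then $\|\cR\|\lesssim\eps^{-1/2}$, the spectral
radius of $J\eta$ is at most $1-c\sqrt\eps$ for some $c>0$, and
\begin{equation}\label{KS2}
\cR(X)^*\cR(X)\lesssim\eps^{-1/2}\,\cR_{\eps_2}(X^*X).
\end{equation}
Moreover, let $Y$ be the sum over slices, a slice with $k$ steps having weight
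\[
z^{k+1}\sum_{l=0}^k\big(1+\eps^{1/2}C(l)+\eps^{1/4}|L(l)-L(0)|\big)^p .
\]
Then $\|\eta(Y)\|\lesssim\eps^{-1/2}$.
\end{prop}

\begin{proof}
The operator $R=\cR_\eps(1)=\sum_k(k+1)z^{k+2}G^{[k]}$ counts slices with a
marked corner, and has norm $\lesssim\eps^{-1/2}$. In this symmetric case
$J\eta(R)=R-G_\eps^2\le(1-c\sqrt\eps)R$ and $R\ge1/9$, which bounds the
spectral radius. The general case and \eqref{KS2} follow from \eqref{KS}.

The height term of $Y$ is controlled by
$\|\sum_hh^p(J\eta)^h\|\lesssim\|(1-J\eta)^{-1}\|^{p+1}$ for integer $p$. For
the label term, measure labels from the apex and apply \eqref{main} to
\[
F=\eps z^{\#\text{corners}}\sum_{\text{corners }c}
\big(1+\eps^{1/4}L(c)+\eps^{1/4}L(\text{last corner})\big)^p .
\]
By Lemma~\ref{eden} the last factor in \eqref{main} is
$O(\min(1,\eps\bar n)^2)$. Powers of $|i-j|$ are absorbed by \eqref{etablock}.
\end{proof}

\section{Pure phases}\label{sec:phases}

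Let $\fA_b$ consist of the bounded operators on $\cF_b$ that preserve
$\sigma_0$ and have finitely many nonzero blocks. Such an operator also acts
on $\cF_{b'}$ for $b'<b$, and on $\cF$ if $b>0$: it modifies the letters above
$b$, and it kills words that have none. Let $\fA$ be the $C^*$-closure of
$\bigcup_b\fA_b$, and let $\fM=\fA^{**}$. Adding $1$ to all labels is an
automorphism $\alpha$, and we call its fixed points in $\fM$ \emph{periodic}.

By Proposition~\ref{bounds}, the blocks of $G_\eps$ converge in $\fA$ as
$b\to-\infty$. So $G_\eps$ becomes a periodic element of $\fM$, and $\eta$ a
normal map on $\fM$. All the identities and bounds above persist. Put
\[
\Phi(A)=\eta(GAG).
\]
An \emph{environment} is a positive normal functional $\omega$ on the periodic
elements with $\omega\circ\Phi=\omega$.

\subsection{The environment of the infinite tour}

Fix $0<\delta<1/2$, and let $\E^\delta$ be expectation for the limit tour of
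Section~\ref{sec:tour}, restricted to the event
$\lim I/2n\in[\delta,1-\delta]$. An \emph{excursion} consists of a step that
opens an edge, a slice, and the step that closes that edge.

\begin{lem}\label{env}
There is a difference of environments $\omega=\omega^+-\omega^-$, with
$\omega(1)=1-2\delta$ and $\omega^\pm(1)$ bounded in terms of $\delta$, for
which the following holds. Let $f$ be a bounded continuous shift-invariant
function of the heights and labels of slices of bounded length, and let $Y_f$
be the $f$-weighted sum over slices. Then
\begin{equation}\label{palm}
\E^\delta[f(\textup{slice of the excursion starting at time }0)]=\omega(\eta(Y_f)),
\end{equation}
where the integrand is zero if there is no such excursion.
\end{lem}

\begin{proof}
By \eqref{Zn} and the spectral theorem, $\|v_a\|\asymp a^{-5/4}$ and
\begin{equation}\label{slow}
\|v_{a+2}-v_a\|\lesssim a^{-1}\|v_a\| .
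\end{equation}
Little of the mass of $v_a$ lies at bounded labels. Indeed,
$\|\mathbf 1_{t\le R}v_a\|^2=\la v_{a-2j},\mathbf 1_{t\le R}v_{a+2j}\ra+O(j/a)Z_a$.
Averaging over $j\le\theta a$ and using Lemma~\ref{eden} bounds this by
$O(R^4/(\theta a)+\theta)Z_a$.

Decomposing at the last edge that is left open gives
\[
v_a=G^{[a]}\Omega+\sum_{k<a}G^{[k]}\sum_i(\kappa_i\otimes\ell_i)v_{a-1-k}.
\]
By Proposition~\ref{bounds}, the first term and the terms with $k>k_0$ have
total norm $\lesssim(k_0^{-1/2}+a^{-1/4})\|v_a\|$. Put $w_a=v_a+v_{a+1}$. With
\eqref{slow} we obtain
\begin{equation}\label{fix}
w_a=\sum_i(G\kappa_i\otimes\ell_i)w_a+o(\|v_a\|).
\end{equation}

Let $y_a^\pm=w_a\pm w_{2n-a}$. For $A\in\fA_b$, take the following limit along
an ultrafilter on our subsequence:
\[
\omega_0^\pm(A)=\lim_n\frac1{16nZ_n}\sum_{\delta\le a/2n\le1-\delta}\
\sum_{j>-b}\la y_a^\pm,\alpha^j(A)y_a^\pm\ra .
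\]
These functionals are positive and uniformly bounded on blocks. Since bounded
labels carry no mass, they are $\alpha$-invariant, and \eqref{fix} makes them
$\Phi$-invariant. Together with \eqref{etablock}, $\Phi$-invariance shows that
their norms on blocks decay exponentially in $|i-j|$. Thus
$\omega^\pm(Y)=\sum_j\omega_0^\pm(e_0Ye_j)$ is normal and $\Phi$-invariant on
periodic elements. It is positive, being the limit of
$l^{-1}\omega_0^\pm(\mathbf 1_{0\le t<l}Y\mathbf 1_{0\le t<l})$.

If $f$ concerns slices of $k$ steps, the left side of \eqref{palm} is the
limit of $(2nZ_n)^{-1}\sum_a\la v_a,\eta(Y_f)v_{2n-a-k-2}\ra$. Closed tours
have even length, so by \eqref{slow} the sum is asymptotic to
$\frac12\sum_a\la w_a,\eta(Y_f)w_{2n-a}\ra$, up to $o(nZ_n)$. Polarization
gives \eqref{palm}, and in the same way the value of $\omega(1)$.
\end{proof}

\subsection{Compactness}

Let $P\ge0$ be the weak$^*$ limit of $(G-G_\eps)/\sqrt\eps$ along a fixed
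ultrafilter as $\eps\to0$. Put
\[
\Xi_\eps=G_\eps^{-1}-G^{-1}=\eps+\eta(G-G_\eps).
\]
Then $0\le\Xi_\eps\lesssim\sqrt\eps$. The resolvent identity
$G-G_\eps=G(\Xi_\eps-\Xi_\eps G_\eps\Xi_\eps)G$ gives $P=G\eta(P)G$, and also
$\Xi_\eps=\eps+\Phi(\Xi_\eps-\Xi_\eps G_\eps\Xi_\eps)$. Hence every environment
satisfies
\begin{equation}\label{lower}
\omega(\Xi_\eps G_\eps\Xi_\eps)=\eps\,\omega(1),\qquad\text{and so}\qquad
\omega(1)\lesssim\omega(\eta(P)).
\end{equation}

The minimal projections of $\fM$ generate its \emph{atomic part}, which is the
direct sum of the algebras of all bounded operators on the irreducible
representations of $\fA$.

\begin{prop}\label{compact}
The block $e_0Pe_0$ lies in the atomic part and is a compact operator there.
\end{prop}

\begin{proof}
Fix $0<\theta<1$. For a slice with apex label $t$, let $b$ be the least
element of $\theta\Z$ above $t$. Call the slice \emph{clean} if all vertices
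of its left half other than the apex lie above $b$. Write
$e_0Pe_0=P_1+P_2$, where $P_1$ is the limit of the clean contribution.

If the halves have $k$ and $l$ steps, the weight of the slice in $G-G_\eps$ is
\[
(1-z^{k+1})+z^{k+1}(1-z^l).
\]
After inserting $\varphi^{\pm1}$ as in Lemma~\ref{half}, each of these two
terms gives a product of a left and a right factor. One factor has norm
$O(1)$ and the other has norm $O(\sqrt\eps)$. If the left half is not clean,
then in the corresponding marked map some edge at $x$ is shorter than
$\theta$. This has probability $O(\theta)$ uniformly in $n$. So H\"older's
inequality in the proof of Lemma~\ref{half} gives $\|P_2\|\to0$ as
$\theta\to0$. Similarly, slices with apex above a fixed level $-R$ contribute
nothing to the limit.

For clean slices, the left amplitude $\beta_w(u)$ depends on $w$ only through
$b$ and the spin $\sigma$ of the apex. It therefore defines one
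Hilbert--Schmidt operator $\beta_{b,\sigma}$ from stacks to $e_0\cF_b$. By the
reflection identity,
\[
\|\beta_{b,\sigma}\|_{\mathrm{HS}}^2\lesssim
\la\!\la(F\otimes F)\mathbf 1_{0\le L+b<1}\ra\!\ra ,
\]
where $F$ is the weight of the left half. Let $Q_1,\dots,Q_m\in\fA_{-R}$
satisfy $\sum Q_i^*Q_i\le1$. If $b\le-R$, they act only on the suffix $u$, and
$\sum_i\|Q_i\beta_{b,\sigma}\|^2\le\|\beta_{b,\sigma}\|_{\mathrm{HS}}^2$.
Sum over $b$ and $\sigma$ with the weights $\varphi(|b|)^{\pm2}$, and multiply
by the squared norm of the right factor. This gives
\[
\sum_i\|Q_iP_1\|^2\lesssim1/\theta ,
\]
with a constant that does not depend on $R$ or $m$. By Kaplansky's density
theorem the same bound holds for $Q_i\in\fM$.

Given $s>0$, choose $\theta$ with $\|P_2\|\le s/2$. Every nonzero projection
$Q\le\mathbf 1\{e_0Pe_0>s\}$ has $\|QP_1\|\ge s/2$, so there are only
boundedly many orthogonal ones. Hence $\mathbf 1\{e_0Pe_0>s\}$ is a finite sum
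of minimal projections.
\end{proof}

Let $\fN$ be the algebra of periodic elements of the atomic part. It contains
$P$, and has the faithful normal semifinite trace
$\tau(Y)=\operatorname{tr}(e_0Ye_0)$. Write $L^p$ for $L^p(\fN,\tau)$. On $L^2$
the map $\eta$ is multiplication by $K\ge0$, so it is a positive self-adjoint
operator. By \eqref{etablock} it maps $L^1$ and $L^2$ boundedly into $\fN$.
The map $J$ of \eqref{Rdef} is positive and invertible on $L^2$. Interpolating
the spectral radius bound of Proposition~\ref{resbound} between $\fN$ and
$L^1$, we get
\begin{equation}\label{coercive}
J^{-1}-\zeta\eta\gtrsim\sqrt\eps\quad\text{on }L^2 .
\end{equation}
Letting $\eps\to0$ shows that the operator
\[
\cD(\vartheta):Y\mapsto(G^\vartheta)^{-1}YG^{-1}-\eta(Y)
\]
is nonnegative on $L^2$ for every $\vartheta$.

Call a periodic projection \emph{invariant} if it commutes with $G$ and with
all $\kappa_i$. By \eqref{MDE} it then commutes with $B+B^*$, and hence with
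$G_\eps$ and $P$.

\begin{prop}\label{phases}
There are finitely many orthogonal invariant projections $q_a\in\fN$ whose sum
supports every environment. The kernel of $\cD(0)$ in $q_aL^2q_a$ is spanned
by a positive element $N_a\in L^1\cap\fN$ with support $q_a$. On
$q_a\fN q_a$, every environment is a multiple of $\tau(N_a\,\cdot)$.
\end{prop}

\begin{proof}
We adapt the Perron--Frobenius argument of \cite{EH}. Put
$a_i=G^{1/2}\kappa_iG^{1/2}$ and $\hat Y=G^{-1/2}YG^{-1/2}$. The equation
$Y=G\eta(Y)G$ becomes $\hat Y=\sum_ia_i\hat Ya_i$. If $Y\ge0$, the support of
$\hat Y$ therefore commutes with every $a_i$. Approximating the constant
function by combinations of the $\kappa_i$, we see that it commutes with $G$.
So it is invariant, and it equals the support of $Y$.

In particular, the projection $q$ onto $\ker P$ is invariant. If $\omega$ is an
environment then so is $\omega(q\cdot q)$, and this vanishes by
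\eqref{lower}. So $\omega$ is carried by $\fN$, and
$\omega=\tau(\rho\,\cdot)$ with $\rho\in L^1$. Invariance under $\Phi$ reads
$\rho=G\eta(\rho)G$. Hence $\rho$ is bounded and has invariant support.

Let $q_*$ be the join of the supports of all environments. Every nonzero
invariant $q\le q_*$ supports a nonzero environment. So \eqref{lower} and
\eqref{etablock} give $\|q\chi P\chi\|\gtrsim1$, where $\chi\ge e_0$ is a fixed
continuous function of $t$ with compact support. The operator $\chi P\chi$ is
compact by Proposition~\ref{compact}, and it commutes with $q$. Thus there are
only boundedly many orthogonal such $q$, and $q_*$ is a finite sum of minimal
invariant projections $q_a$. Let $N_a$ be the density of a nonzero environment
supported in $q_a$.

Finally, let $Y\in q_aL^2q_a$ be self-adjoint with $\cD(0)Y=0$. The map
$\Gamma=\sum_ia_i(\cdot)a_i$ preserves positivity, and $0\le\Gamma\le1$ on
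$L^2$. Since $\Gamma\hat Y_+\ge\hat Y$, we have
$\la\hat Y_+,\Gamma\hat Y_+\ra\ge\|\hat Y_+\|_2^2$, so $\hat Y_+$ is fixed by
$\Gamma$. Its support is then $0$ or $q_a$, so $Y\le0$ or $Y\ge0$. Applying
this to $Y-cN_a$ for all real $c$ shows that $Y$ is a multiple of $N_a$.
\end{proof}

\section{Averaging along the cut locus}\label{sec:avg}

Fix a phase, and work in $q_a\fN q_a$. Write $N=N_a$, normalized by
$\tau(N\eta(N))=1$, and put
\[
Q=\eta(N)G\eta(N),\qquad \mathsf v=\tau(N),\qquad \mathsf b=\tau(NQ).
\]
Both $N$ and $Q$ are positive, injective and in $L^1$. A bounded family
$X_\eps$ converges strongly to $X$ if and only if $\|(X_\eps-X)\Pi\|_2\to0$ for
every projection $\Pi$ of finite trace. This convergence is preserved by
products and by $\eta$.

\begin{lem}\label{mass}
As $\eps\to0$, $\Xi_\eps/\sqrt\eps\to\sqrt{\mathsf v/\mathsf b}\;\eta(N)$
strongly.
\end{lem}

\begin{proof}
Put $c_0=\sqrt{\mathsf v/\mathsf b}$ and let $0<c<c_0$. Choose a projection
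$\Pi$ of finite trace and $0<s<1$ with $s\tau(N\Pi)=c^2\mathsf b$. Then
$W=c^2Q-s\Pi$ is orthogonal to $N$. By the spectral theorem for $\Gamma$,
$\Phi^k(W)\to0$ in $L^2$, and hence also in operator norm. For large $k$, the
element $\chi=-\sum_{h<k}G\Phi^h(W)G$ therefore satisfies
\[
\cD(0)\chi+c^2Q=s\Pi+\Phi^k(W)\le(1+s)/2 .
\]
Put $Y=G-c\sqrt\eps N-\eps\chi$. Expanding $Y^{-1}$ and using \eqref{MDE} at
$\eps=0$, we find for small $\eps$ that
\[
1+\eps-B-B^*-\eta(Y)-Y^{-1}=\eps\big(1-\cD(0)\chi-c^2Q\big)+O(\eps^{3/2})\ge0 .
\]
Now $G_\eps$ is the limit of the iterates of the monotone map
$X\mapsto(1+\eps-B-B^*-\eta(X))^{-1}$ started at $0$, since these count slices
of bounded height. By induction they are all at most $Y$. Thus
$G-G_\eps\ge c\sqrt\eps N+\eps\chi$.

Letting $c\uparrow c_0$, we get
$\Delta:=\Xi_\eps/\sqrt\eps-c_0\eta(N)\ge-o(1)$. The identity in \eqref{lower},
for $\omega=\tau(N\,\cdot)$, becomes
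\[
\mathsf v+o(1)=c_0^2\mathsf b+2c_0\,\tau(NG^{-1}N\Delta)+\tau(N\Delta G\Delta).
\]
The first term on the right is $\mathsf v$ and the second is at least $-o(1)$.
So $\tau(N\Delta^2)\to0$, and $\Delta\to0$ strongly because $N$ is injective.
\end{proof}

\begin{prop}\label{avg}
There is $\varsigma\ge0$ for which the following holds. Fix $s_1,s_2>0$,
$\lambda\ge0$ and $\theta\in\R$, and in \eqref{Rdef} take $\eps_i=s_i\eps$,
$\zeta=e^{-\lambda\sqrt\eps}$ and $\vartheta=\theta\eps^{1/4}$. If $X_\eps$ is
bounded and converges strongly to $X$, then strongly
\[
\sqrt\eps\,\cR(X_\eps)\to\frac{\tau(NX)}m\,N,\qquad
m=\sqrt{\mathsf{vb}}\,(\sqrt{s_1}+\sqrt{s_2})+\lambda+\tfrac12\varsigma\theta^2 .
\]
\end{prop}

\begin{proof}
\emph{Step 1: the diffusion constant.} This step follows Kipnis and Varadhan
\cite{KV}. Expand
$\cD(\vartheta)=\cD_0+\vartheta\cD_1+\vartheta^2\cD_2+O(\vartheta^3)$. Testing
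$\cD(\vartheta)\ge0$ on $N+\vartheta\chi$ gives $\la N,\cD_1N\ra=0$ and
\[
\frac\varsigma2:=\inf_\chi\big(\la\chi,\cD_0\chi\ra+2\operatorname{Re}\la\chi,\cD_1N\ra
+\la N,\cD_2N\ra\big)\ge0 .
\]
So $\cD_1N$ lies in the range of $\cD_0^{1/2}$. Along a minimizing sequence we
have $\cD_0\chi+\cD_1N=\cD_0^{1/2}\xi$ with $\|\xi\|_2\to0$, and
$\la N,\cD_1\chi+\cD_2N\ra\to\varsigma/2$.

\emph{Step 2: convergence in $L^2$.} Write
$\mathcal E=(J^{-1}-\zeta\eta)/\sqrt\eps=\cD(\vartheta)/\sqrt\eps+\mathcal V_\eps$.
By Lemma~\ref{mass}, the operators $\mathcal V_\eps$ are bounded on $L^2$ and
converge strongly to an operator $\mathcal V$ with
$\la N,\mathcal VN\ra=m-\varsigma\theta^2/2$.

Suppose that $\la W,\mathcal EW\ra=O(1)$, where $W$ depends on $\eps$. Then $W$
is bounded in $L^2$ by \eqref{coercive}. From $\cD(2\vartheta)\ge0$ we get
$\cD_0\le2\cD(\vartheta)+O(\vartheta^2)$, so
$\|\cD_0^{1/2}W\|_2=O(\eps^{1/4})$. In particular, every weak limit of $W$ has
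the form $cN$. Along such a limit, with $\chi$ as in Step 1,
\[
\la W,\mathcal E(N+\vartheta\chi)\ra
=O(\|\xi\|_2)+\big\la cN,\ \theta^2(\cD_1\chi+\cD_2N)+\mathcal VN\big\ra+o(1).
\]
The right side is as close to $\bar cm$ as we like.

Given $X\in L^2$, apply this to
$W=\mathcal E^{-1}X-m^{-1}\tau(NX)(N+\vartheta\chi)$, whose energy is
asymptotically bounded, uniformly along the minimizing sequence. Since
$\la W,X\ra\to\bar c\,\tau(NX)$, we find that $\limsup\la W,\mathcal EW\ra$ is
arbitrarily small. By \eqref{coercive},
$\sqrt\eps\,\cR(X)=\mathcal E^{-1}X\to\tau(NX)N/m$ in $L^2$. The same is true
for $X_\eps\to X$ in $L^2$.

\emph{Step 3: bounded sources.} Let $\Pi$ be a projection of finite trace.
Step 2 applies to $X_\eps\Pi$. By \eqref{KS2}, the remainder
$E=\sqrt\eps\,\cR(X_\eps(1-\Pi))$ satisfies
\[
E^*E\lesssim Y:=\sqrt\eps\,\cR_{s_2\eps}(1-\Pi),
\]
and $Y$ is positive and bounded. Pair the equation
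$G_{s_2\eps}^{-1}YG_{s_2\eps}^{-1}-\eta(Y)=\sqrt\eps(1-\Pi)$ with $N$. Using
$\cD_0N=0$ and Lemma~\ref{mass}, we obtain
\[
2\sqrt{s_2\mathsf v/\mathsf b}\;\tau(QY)=\tau(N(1-\Pi))+o(1).
\]
The right side is small when $\Pi$ is large. As $Q$ is injective, $E$ is then
small in the strong topology. Let $\Pi\uparrow1$.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\begin{lem}\label{tight}
For all $k,p\ge1$, $\E^\delta|C(k)|^p\lesssim k^{p/2}$ and
$\E^\delta|L(k)|^p\lesssim k^{p/4}$, with constants depending on $\delta$.
\end{lem}

\begin{proof}
For a piece of tour, put $f=(1+\eps^{1/2}|\Delta C|+\eps^{1/4}|\Delta L|)^p$,
where $\Delta$ denotes its total increment. We claim that
\begin{equation}\label{lapl}
\sum_kz^k\,\E^\delta f(\text{tour on }[0,k])\lesssim1/\eps .
\end{equation}
A piece of tour splits into a descent that closes $h$ earlier edges, a slice,
and a reversed descent. The function $f$ is submultiplicative. The sum over
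middle slices, weighted by $f$, is a bounded operator by
Proposition~\ref{bounds}.

Let $A_h$ be the sum over descents, weighted by $f$ and by $z$ per step. By
Cauchy--Schwarz,
\[
\Big\|\sum_hA_h\Big\|^2\lesssim\eps^{-1/2}\Big\|\sum_h(1+h\sqrt\eps)^2A_hA_h^*\Big\| .
\]
For $h\ge1$, $A_hA_h^*$ is a weighted sum over excursions with a marked corner
at height $h$. So the last norm is $\lesssim\eps^{-1/2}$, by
Proposition~\ref{resbound} with a larger $p$. The operator summing all pieces,
each weighted by the product of $f$ over its three parts, thus has norm
$\lesssim1/\eps$. Placing it between $w_a$ and $w_{2n-a}$, as in
Lemma~\ref{env}, proves \eqref{lapl}.

Now take $\eps=1/k$. Average the inequality $|L(k)|\le|L(j)|+|L(k)-L(j)|$ over
$j\le k$ and use stationarity. The same argument applies to $C$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm3}}]
Put $\eps=r^{-4}$. Tightness follows from Lemma~\ref{tight} and Kolmogorov's
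criterion, so it remains to find the marginals.

Fix a planted plane binary tree with $k$ leaves and $2k-1$ edges. Consider
times $0=i_1<\dots<i_k$, together with an excursion $[i_0,i_{k+1}]$ that
contains them, such that the marked faces span this shape in the cut locus.
Let $h_e$ be the length of the branch $e$. Give the configuration the weight
\[
\prod_{j=0}^k(1+s_j\eps)^{-(i_{j+1}-i_j)}\ \prod_ee^{-\lambda_e\sqrt\eps h_e}\
\prod_{j=1}^ke^{i\theta_j\eps^{1/4}L(i_j)},
\]
where $s_j>0$, $\lambda_e\ge0$ and $\sum_j\theta_j=0$. Let $\Sigma_\eps$ be the
$\E^\delta$-expectation of the total weight.

By stationarity and \eqref{palm}, $\Sigma_\eps=(1+o(1))\,\omega(\eta(Y))$,
where $Y$ is built recursively from the leaves. A leaf supplies the source
$e^{i\theta_j\eps^{1/4}t}$. A branch point whose children have produced $Y_1$
and $Y_2$ supplies $\eta(Y_1)G_{s\eps}\eta(Y_2)$, where $s$ belongs to the gap
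between them. An edge applies $\cR$ to its source, with the parameters
$s_{e,1},s_{e,2}$ of the gaps on its two sides.

Move the exponentials to the left. On an edge $e$ this produces the twist
$\theta_e\eps^{1/4}$, where $\theta_e$ is the sum of the $\theta_j$ over the
leaves above $e$. At a branch point it changes the source by a relative error
$O(\eps^{1/4})$, by \eqref{etablock}. All the resulting operators commute with
the $q_a$. Applying Proposition~\ref{avg} once for each edge, and then
Proposition~\ref{phases}, we obtain
\begin{equation}\label{limit}
\eps^{k-1/2}\,\Sigma_\eps\to\sum_a\omega(q_a)(\mathsf v_a\mathsf b_a)^{k-1}
\prod_e\frac1{\sqrt{\mathsf v_a\mathsf b_a}(\sqrt{s_{e,1}}+\sqrt{s_{e,2}})
+\lambda_e+\varsigma_a\theta_e^2/2}.
\end{equation}

We compare this with the Brownian snake. Let $\bC$ have variance $\varkappa$.
The time it takes to descend by $h$ has a density $\pi_h$ with Laplace
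transform $e^{-h\sqrt{2s/\varkappa}}$. The pair
$(-\min_{[0,t]}\bC,\ \bC_t-\min_{[0,t]}\bC)$ has density
$(2/\varkappa)\pi_{h+h'}(t)$ at $(h,h')$. Hence the coefficient of
$\omega(q_a)$ in \eqref{limit} is exactly the corresponding transform for the
snake with parameters $(2/(\mathsf v_a\mathsf b_a),\varsigma_a)$, with the
times and the length of the root edge integrated against Lebesgue measure.

By the continuity theorem, the underlying measures converge for each binary
shape. Given the times and the root length, the limits have total mass
$\omega(1)=1-2\delta$, which is all the mass available. So other shapes are
negligible and no mass escapes. Every subsequential limit under $\E^\delta$
therefore has the marginals of $\sum_a\omega(q_a)\cdot(\text{snake}_a)$ at
almost all times, and by continuity at all times. Snakes with different
parameters are mutually singular, so the coefficients are nonnegative once
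equal parameters are grouped. Let $\delta\to0$.

Finally, following the geodesic tree gives
\begin{equation}\label{upper}
d(c_j,c_k)\le L(j)+L(k)-2\min_{[j,k]}L .
\end{equation}
If $\varsigma=0$ had positive probability, a ball of radius $o(r)$ would
contain $r^4$ corners with positive probability. This contradicts
Lemma~\ref{eden}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm2}}]
By \eqref{upper}, the functions $r^{-1}d(c_{r^4s},c_{r^4t})$ are tight. Pass to
a subsequence and a coupling in which they converge locally uniformly to a
pseudometric $D'$, jointly with Theorem~\ref{thm3}. Then
$|\bL_s-\bL_t|\le D'(s,t)\le D^\circ(s,t)$. The edge met at any fixed step has
an exponential length, so all edges met in $O(r^4)$ steps have length $o(r)$
with high probability. The two ends of an excursion of $\bC$ are limits of the
two ends of such edges, so they are at $D'$-distance zero. Hence $D'\le D$.

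Consider an excursion $[j,k]$ containing time $0$. Its edge closes a
cycle with the geodesic tree, and this cycle separates the corners of the
excursion from all others. The labels on the cycle are at most
$\max(L(j),L(k))$. Along the ancestral line of $0$, $\bL$ is a Brownian
motion, so it is unbounded below. Thus, with probability close to one, a ball
of radius $O(r)$ lies within $O(r^4)$ steps of the tour. It now suffices to
show that $D'=D$.

We use a volume comparison due to Miermont \cite{Mi}. Fix $\theta>0$. Locally
uniformly, small $D$-balls of radius $\rho$ have Lebesgue measure at least
$\rho^{4+\theta}$, by the H\"older continuity of $\bL$. Small $D'$-balls have
measure at most $\rho^{4-\theta}$. Indeed, by stationarity, Lemma~\ref{eden}
and Fatou's lemma, the ball around a fixed time has $p$-th moment
$O(\rho^{4p})$, and we may apply Borel--Cantelli over dyadic $\rho$ and times
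in $\rho^5\Z$. Packing disjoint $D$-balls of radius $\rho$ now shows that a
$D$-connected set of $D'$-diameter at most $\rho$ has $D$-diameter
$O(\rho^{1-2\theta})$.

Fix times $s,s'$, and take Eden geodesics between the corresponding corners.
Send each of their vertices to $\cP$, using the rescaled time of one of its
corners. Two corners of one vertex have $D^\circ=o(1)$. The two ends of an
edge have corners that are either consecutive or at $d_\bC$-distance $o(1)$.
So the images are chains with steps of $D$-length $o(1)$.

Parametrize these chains by rescaled Eden length, and take a Hausdorff limit
of their graphs in $[0,D'(s,s')]\times\cP$. Over an interval of length $\rho$,
the limit projects to a $D$-connected set of $D'$-diameter at most $\rho$. It
is therefore the graph of a curve that is H\"older of every order below $1$,
and $\bL$ is $1$-Lipschitz along it. Proposition~\ref{rigid} gives
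$D(s,s')\le D'(s,s')$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm1}}]
For each $r$, the limit superior is attained along a subsequence that defines
an infinite-volume limit. The preceding proofs allow this limit to depend on
$r$. All our bounds are uniform, and the limit enters \eqref{limit} only
through the bounded numbers $\omega(q_a)$. So every sequence $r\to\infty$ has
a subsequence along which the conclusion of Theorem~\ref{thm2} holds. Once the
measure is forgotten, the limit is always $\cP$.
\end{proof}

\appendix
\section{Almost Lipschitz curves in the Brownian plane}\label{app}

A curve of dimension one is nearly straight at most scales, an idea familiar
from Bishop and Jones \cite{BJ}. We combine this with the fact that labels
cannot vary slowly along a geodesic. Call a $1$-Lipschitz function $f$
\emph{steep} at a point if a nontrivial geodesic starts there along which $f$
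decreases at unit speed.

\begin{lem}\label{noslow}
Almost surely, the Brownian map contains no nontrivial geodesic $\gamma$ for
which some $1$-Lipschitz $f$ is steep at every point of $\gamma$ while
$f\circ\gamma$ has Lipschitz constant less than $1$.
\end{lem}

\begin{proof}
Let $x_1,x_2,\dots$ be independent uniform points. We use three facts.
\begin{enumerate}
\item Geodesics converging to a nontrivial geodesic eventually share a
nontrivial segment with it \cite[Theorem 1.1]{MQ}.
\item Every nontrivial geodesic shares a nontrivial segment with a geodesic
$[x_j,x_k]$, and $j,k$ may be taken arbitrarily large
\cite[Theorem 1.7]{MQ}.
\item For distinct $i,j,k$, from every point of $[x_j,x_k]$ outside a set of
dimension less than $1$, some geodesic to $x_i$ meets $[x_j,x_k]$ again
\cite[Proposition 11]{Mi}.
\end{enumerate}
By (2), some countable set $\mathcal Q$ meets every nontrivial geodesic.

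Suppose that $\gamma$ and $f$ exist. For a given $u$, let $f$ descend at unit
speed from $\gamma(u)$ to a point $q'$, and take $x_i\to q'$. Along a
subsequence, geodesics from $\gamma(u)$ to $x_i$ converge to a geodesic to
$q'$, along which $f$ also has unit speed. By (1), one of them meets the limit
at a point $q\in\mathcal Q$. Then
\[
f(\gamma(u))-D(x_i,\gamma(u))=f(q)-D(x_i,q).
\]
By Baire's theorem, a single pair $(i,q)$ works for an interval of values of
$u$. On this interval $D(x_i,\gamma(\cdot))$ has Lipschitz constant less than
$1$, which contradicts (2) and (3).
\end{proof}

The Brownian plane is the $\sqrt{8/3}$-quantum cone with its Liouville metric
\cite{MS,GM}, and it agrees with the Brownian map near the root \cite{CLG}.
Away from the root, its field is locally equivalent in law to a whole-plane
Gaussian free field $h$ modulo constants. Lemma~\ref{noslow} and
Proposition~\ref{rigid} are local and scale invariant, and a curve through the
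root can be split at its first and last visits there. So we work with the
Liouville metric $D$ of $h$, in a fixed compact set, and with any $1$-Lipschitz
$f$ that descends at unit speed for a fixed positive distance from every point
of that set.

Let $A_j(w)=\{2^{-j-1}<|\cdot-w|<2^{-j+1}\}$. Let $a_j(w)$ be the distance
across $A_j(w)$, plus the least length of a loop surrounding $w$ in
$\{2^{-j-1}<|\cdot-w|<2^{-j}\}$. We use the following facts from
\cite{DFGPS,GM}.
\begin{itemize}
\item Up to a constant factor, $D$ is locally determined by $h$ modulo
constants, and its law is invariant under translations and dilations.
\item The variable $X_j=1+|\log(a_{j+1}/a_j)|$ has all exponential moments.
\item There is $c>0$ such that, for all large $j$, the numbers $a_j(w)$ and the
$D$-diameters of Euclidean balls of radius $2^{-j}$ are at most $2^{-cj}$,
uniformly in our compact set.
\end{itemize}

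We also need near-independence across annuli, in the spirit of \cite{GM2}. If
$F_j\ge0$ is determined by $h$ modulo constants on $A_j\cup\dots\cup A_{j+8}$,
then
\begin{equation}\label{BL}
\E\prod_jF_j\le\prod_j\|F_j\|_q
\end{equation}
for an absolute constant $q$. To see this, note that by Sobolev extension the
Cameron--Martin projection $\Pi_j$ for this annulus satisfies
$\|\Pi_j\phi\|^2\lesssim\int|\nabla\phi|^2$, the integral being over the
annulus. Hence $\sum_j\Pi_j\le q$, and \eqref{BL} is the Gaussian H\"older
inequality of \cite[Theorem 1]{CDP}.

Fix $\kappa<1$. Call a curve $\gamma$ \emph{$\epsilon$-slow} if, for all $u,u'$,
\[
\big|D(\gamma(u),\gamma(u'))-|u-u'|\big|\le\epsilon
\quad\text{and}\quad|f(\gamma(u))-f(\gamma(u'))|\le\kappa|u-u'| .
\]

\begin{lem}\label{scales}
For each $\theta>0$ there is $\epsilon>0$ such that, almost surely, for all
large $N$ the following holds. To each point we can assign at most $\theta N$
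\emph{bad} indices $j\le N$, in such a way that if $j$ is bad for neither $p$
nor $p'$ and $D(p,p')\ge2^{2-j}$, then no $\epsilon2^{-j}$-slow curve joins $p$
to $p'$.
\end{lem}

\begin{proof}
Call $A_j(w)$ \emph{good} if two conditions hold. First, the circle
$|\cdot-w|=2^{-j}$ is at distance at least $10s_0a_j$ from $\partial A_j$.
Second, no $\epsilon_0a_j$-slow curve of duration $s_0a_j$ starts on this
circle, for any $1$-Lipschitz function that descends at unit speed for a
distance $s_0a_j$ from each point of the curve. For $\epsilon_0<s_0$ this
event is local. By compactness and Lemma~\ref{noslow}, its probability is
close to $1$ when $s_0$, and then $\epsilon_0$, are small.

Call $k$ \emph{defective} if $A_{k+8}$ is not good or if one of
$X_k,\dots,X_{k+7}$ exceeds a large constant $\Theta$. Fix $\theta'>0$, and let
$\bar N=\lceil2N/c\rceil$. By dominated convergence, we can choose the
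constants so that
$\|\exp(10X_k\mathbf 1_{\mathrm{defective}}/\theta')\|_q\le e$. Then \eqref{BL}
and Borel--Cantelli give, for large $N$,
\[
\sum_{k\le\bar N}X_k\mathbf 1_{k\text{ defective}}\le\theta'\bar N
\]
at all points $w$ of a grid of mesh $2^{-\bar N-2}$.

For a point $p$ with nearest grid point $w$, put
$R_k(p)=2^{-c\bar N}+\sum_{j=k}^{\bar N}a_j(w)$, and let
$k(s)=\max\{k:R_k\ge s\}$. Call $s$ \emph{fine} if $k=k(s)$ is not defective
and $a_k\ge R_k/\Theta$. In that case $A_{k+8}$ is good and
$a_{k+8}\ge se^{-8\Theta}/\Theta$. We always have
$\log(R_k/R_{k+1})\le X_k$, and this logarithm is at most $2/\Theta$ when
$a_k<R_k/\Theta$. So the values $s\in[2^{-N},R_0]$ that are not fine have
logarithmic measure at most $(\theta'+2/\Theta)\bar N$. Declare $j$ bad if
$[2^{-j},2^{1-j}]$ contains no fine $s$, and also if $j\le\sqrt N$. For
suitable constants there are at most $\theta N$ bad indices.

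Now let $j,p,p'$ be as in the statement. Choose $k$ with
$16|p-p'|\le2^{-k}<32|p-p'|$. If $k<0$, every curve from $p$ to $p'$ crosses
all the annuli $A_l$ with $l\ge8$ around $p$. If $k\ge0$, the loops and
crossings around the two points connect them, so
$D(p,p')\le R_k(p)+R_k(p')$. We may assume that $R_k(p)\ge2^{1-j}$. In both
cases, for a fine $s\in[2^{-j},2^{1-j}]$ at $p$, we have $k(s)\ge k$. So every
curve from $p$ to $p'$ crosses the good annulus $A_{k(s)+8}$. Such a curve
cannot be $\epsilon2^{-j}$-slow if $\epsilon=\epsilon_0e^{-8\Theta}/\Theta$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{rigid}}]
Write $d(I)$ for the diameter of $\gamma(I)$. Suppose that $d([0,T])>T$, and
pick a rational $\kappa<1$ with $\kappa^2d([0,T])\ge T$. Give $[0,T]$ the mass
$m=d([0,T])$, and split the mass of each dyadic interval between its two
halves in proportion to $d$. Since $d$ is subadditive, the ratio $d/m$ is at
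least $1$ and does not decrease on passing to a half. Let
$I_0\supset I_1\supset\cdots$ be nested dyadic intervals chosen according to
$m$, and let $u$ be their common point.

Call $I$ \emph{fast} if $d(I)\ge|I|/\kappa$. Since
$\E[|I_n|/m(I_n)]\le\kappa^2$, each $I_n$ is fast with probability at least
$1-\kappa$.

The H\"older assumption gives $\log(d(I_n)/|I_n|)\le o(n)$ uniformly. Over $l$
steps, the conditional mean increment of this quantity is a sum of two
nonnegative terms. One is the mean increase of $\log(d/m)$. The other is the
relative entropy of $I_{n+l}$ with respect to the uniform law on the $2^l$
possibilities. Fix $l$ and $\epsilon'>0$, and call $I$ \emph{regular} if each
of its $2^l$ equal subintervals $I'$ satisfies
\[
\big|2^lm(I')/m(I)-1\big|\le\epsilon',\qquad d(I')\le(1+\epsilon')2^{-l}d(I).
\]
It follows that the expected number of irregular $I_n$ with $n\le N$ is
$o(N)$.

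Let $I$ be regular. Adding up diameters gives
$D(\gamma(v),\gamma(v'))\le d(I)|v-v'|/|I|$ for $v,v'\in I$, up to an error
$O(\epsilon'+2^{-l})d(I)$. Comparing with two points that realize $d(I)$ gives
the reverse inequality, with an error of the same order. If $I$ is also fast,
then $\gamma|_I$, run linearly for a time $d(I)$, is therefore
$O(\epsilon'+2^{-l})d(I)$-slow.

Take $\epsilon$ from Lemma~\ref{scales} with $\theta=(1-\kappa)/20$, and then
take $\epsilon'$ and $2^{-l}$ much smaller than $\epsilon$. Define $j(I)$ by
$d(I)/32<2^{-j(I)}\le d(I)/16$. The numbers $d(I_n)$ decrease, and they nearly
halve after each regular interval. So each value of $j$ occurs for at most two
regular $I_n$. Also $j(I_n)\le n+O(1)$ when $I_n$ is fast.

Among $n\le N$, the expected number of regular fast intervals is at least
$(1-\kappa-o(1))N$. For at most $2\theta N+O(1)$ of them is $j(I_n)$ bad for
$\gamma(u)$. So there is a regular fast interval $I$ in which this event has
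conditional probability below $1/5$. Its first and last quarters then contain
times $v,v'$ such that $j(I)$ is bad for neither $\gamma(v)$ nor $\gamma(v')$.
These two points are at distance at least $d(I)/4\ge2^{2-j(I)}$, and they are
joined by an $\epsilon2^{-j(I)}$-slow curve. This contradicts
Lemma~\ref{scales}.
\end{proof}

\end{document}
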